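# Polar codes below Arıkan's complexity: exact exponents with higher-order memory, and near-optimal reliability in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afşer and Deliç introduced polar codes with memory $m$ in order to achieve capacity, with error probability $2^{-N^\beta}$, at lower complexity than Arıkan's codes. We determine the exact exponent of their codes. We then give a rewiring of equal complexity whose exponent is strictly larger, and prove that it is the best wiring. Finally, leaving their recursion, we obtain codes for every discrete memoryless channel with gap to capacity $N^{-\rho}$ and error probability $2^{-N^\beta}$ whenever $\beta+2\rho<1$, encoded and decoded in time $O(N)$. The best previous time bound for this region was $O(N\log N)$.

## 1. Previous results and new theorems

Logarithms are binary. SC and ML stand for successive cancellation and maximum likelihood.

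### 1.1 Codes with memory $m$

Let $W$ be a binary-input discrete memoryless channel with symmetric capacity $0<I(W)<1$. Fix $m\ge1$, and put
$$N_n=1\quad(n\le0),\qquad N_n=N_{n-1}+N_{n-m}\quad(n\ge1).$$
Let $\phi\in(1,2]$ solve $\phi^m=\phi^{m-1}+1$, and put
$$p=\frac{\phi-1}{1+m(\phi-1)},\qquad p^+=\frac1{1+m(\phi-1)}.$$

Afşer and Deliç [1] construct codes of length $N=N_n$. The abstract of their arXiv paper states that error probability $O(2^{-N^\beta})$ is achievable for $\beta<p$, and its Theorem 3 claims this for $\beta<p^+$. They leave the converse open and conjecture that the exponent depends on the rate. For $m=1$ the codes are Arıkan's [2], with exponent $1/2$ [3].

We describe their construction in a more general form. A block of level $n\le0$ is one use of $W$. A block of level $n\ge1$ consists of independent blocks of levels $n-1$ and $n-m$, whose inputs in decoding order are $(a_i)$ and $(b_j)$. Choose an increasing map $\sigma_n:[N_{n-m}]\to[N_{n-1}]$. The new input list is obtained from $(a_i)$ by splitting each $a_{\sigma_n(j)}$ into two consecutive entries: the *minus child* $a_{\sigma_n(j)}\oplus b_j$, then the *plus child* $a_{\sigma_n(j)}$.

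We call $(\sigma_n)$ a *wiring*. All wirings use the same numbers of XORs and SC likelihood updates.

Designate one child of each split entry as its *heir*, and let an unsplit entry be its own heir. Define $\sigma_n$ by following heirs from level $n-m$ to level $n-1$.

- If heirs are plus children, we get the *original wiring* of [1].
- If heirs are minus children, we get the *mirror wiring*.

Frozen bits are uniform and known to the receiver. A wiring *has exponent* $E$ if, for every fixed $0<R<I(W)$, the least block error probability over information sets of size $\lceil RN\rceil$ is $2^{-N^{E+o(1)}}$. Define
$$E_m^*=\frac p{\log\phi},\qquad E_m=E_m^*\sum_{k\ge0}\phi^{-k-m}\log N_{k+1-m}.$$

**Theorem 1.**

1. The original wiring has exponent $E_m$, under both SC and ML decoding.
2. The mirror wiring has exponent $E_m^*$, under both SC and ML decoding.
3. For every wiring and every fixed positive rate, the SC error probability is at least $2^{-N^{E_m^*+o(1)}}$.
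4. For $m\ge2$ we have $p<E_m<E_m^*<p^+$. As $m\to\infty$,
$$p\sim\frac1m,\qquad E_m\sim\frac{\ln m}m,\qquad E_m^*\sim\frac1{\log m}.$$

| $m$ | $p$ | $E_m$ | $E_m^*$ | $p^+$ |
|---|---|---|---|---|
| 2 | 0.276 | 0.315 | 0.398 | 0.447 |
| 3 | 0.194 | 0.242 | 0.352 | 0.417 |
| 12 | 0.056 | 0.099 | 0.244 | 0.325 |

Thus the bound $p$ is not tight, and the exponent does not depend on the rate. The claimed bound $p^+$ is false for every $m\ge2$. The proof of [1, Lemma 5] assumes that one long run of plus steps is the worst case, whereas short runs are worse; see (5) below.

### 1.2 Linear time

The strongest previous results we know on reliability and complexity together are as follows. Here DMC means an arbitrary discrete memoryless channel.

| Source | Channel | Gap to capacity | Error | Time |
|---|---|---|---|---|
| Guruswami–Riazanov–Ye [5] | binary-input symmetric | $N^{-1/2+18\alpha}$ | $e^{-N^\alpha}$ | $O(N\log N)$ |
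| Wang–Duursma [6] | DMC | $N^{-\rho}$ | $e^{-N^\beta}$, $\beta+2\rho<1$ | $O(N\log N)$ |
| Wang [8], extending [7] | DMC | $N^{-\rho}$, $\rho<1/2$ | $e^{-(\log N)^\tau}$, any $\tau$ | $O(N\log\log N)$ |

Tensor Reed–Muller codes [9] have error $N^{-\omega(\log N)}$ with decoding time $O(N\log\log N)$ at a fixed gap on the binary symmetric channel. Concatenation [10, 11] gives linear time at a fixed gap $\delta$, with a constant exponential in $1/\delta$. A cost per bit independent of $\delta$ was known for erasure channels [12].

We use the word RAM with $O(\log N)$-bit words and unit-cost integer arithmetic. The encoder and decoder have access to a stored description of the code, of $O(N)$ words.

**Theorem 2.** For every DMC with Shannon capacity $C>0$ and every $\eta>0$, there are $K,\delta_0>0$ with the following property. For all $0<\delta\le\delta_0$ and all $N\ge\delta^{-2-\eta}$, there is a code of length $N$ with
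$$\text{rate}\ \ge C-\delta,\qquad \text{average error probability}\ \le 2^{-\delta^{2+\eta}N},$$
whose encoder and decoder run in worst-case time at most $KN$.

The constant $K$ does not depend on $\delta$. Taking $\delta=N^{-\rho}$ and $(2+\eta)\rho=1-\beta$ gives the following.

**Corollary.** If $\beta,\rho>0$ and $\beta+2\rho<1$, then gap $N^{-\rho}$ and error probability $2^{-N^\beta}$ are achievable in time $O(N)$ for all large $N$.

This improves the running time in every row of the table, and also the error probability in the last row. For channels of positive dispersion, no codes exist with $\beta+2\rho>1$ ([13]; see [6, Proposition 2]).

As in [6], we prove that the codes exist and do not count the time needed to find them. Unlike [5], we do not claim a polynomial-time construction.

**Ideas used.** Random kernels chosen node by node, and the power potential used to analyse them, come from [4–6]. Pruning comes from [7], and exhaustive treatment of a logarithmic-length inner block from [10]. Outer codes on individual bit channels appear in [14]. We also use expander decoding [15], chaining [17, 18], constant-composition matching [19], and the row-weight converse of [20].

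## 2. Preliminaries

A *binary source* is a pair $V=(X,Y)$, with $X$ binary and $Y$ finite-valued. A channel with uniform input is an example. With $q=\Pr(X=1\mid Y)$, put
$$H=H(X\mid Y),\qquad Z=2\,\mathbb E\sqrt{q(1-q)},\qquad P_e=\mathbb E\min(q,1-q).$$
The binary entropy of $q$ lies between $4q(1-q)$ and $2\sqrt{q(1-q)}$. Together with Jensen's inequality, this gives the first of the standard bounds
$$Z^2\le H\le Z,\qquad Z^2/4\le P_e\le Z/2. \tag{1}$$

For independent sources $A=(X,Y)$ and $B=(X',Y')$, define
$$A\boxminus B=(X\oplus X',(Y,Y')),\qquad A\boxplus B=(X,(Y,Y',X\oplus X')).$$
Their entropies add up to $H(A)+H(B)$. With $a=Z(A)$ and $b=Z(B)$,
$$Z(A\boxplus B)=ab,\qquad \max(a,b)\le\sqrt{a^2+b^2-a^2b^2}\le Z(A\boxminus B)\le a+b. \tag{2}$$
The identity is a direct computation. For the inequalities, $Z(A\boxminus B)=\mathbb E\sqrt{z^2+z'^2-z^2z'^2}$, where $z,z'\in[0,1]$ are independent with means $a,b$. The integrand is convex in each variable and at most $z+z'$.

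Put $\xi(V)=\min(Z,1-Z^2)$. By (1),
$$\xi\le2\sqrt{\min(H,1-H)}. \tag{3}$$
By (2), the sources $V\boxminus V$ and $V\boxplus V$ satisfy, in some order,
$$\xi\le2\xi(V)\quad\text{and}\quad \xi\le\xi(V)^2. \tag{4}$$

## 3. Proof of Theorem 1

The *bit channel* of an entry is that entry observed through the channel outputs and all earlier entries. Since $\sigma_n$ is increasing, the entries preceding the children of $a_{\sigma_n(j)}$ carry exactly the information $(a_{<\sigma_n(j)},b_{<j})$. The children therefore have bit channels $A\boxminus B$ and $A\boxplus B$, where $A$ and $B$ belong to $a_{\sigma_n(j)}$ and $b_j$. An unsplit entry gains only independent side information, which we ignore.

### 3.1 Renewal structure

Consider the original or the mirror wiring. Label each step to an heir by 0 and each step to the other child by 1. An entry is split exactly when its last $m-1$ letters contain no 1. The entries at level $n$ thus correspond to the binary words of length $n$ in which any two 1's are at least $m$ positions apart. In a split at level $n$, the partner is an independent copy of the ancestor at level $n-m$.

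Generate an infinite word by concatenating independent *cycles* $0^k10^{m-1}$, where
$$\Pr(k)=\phi^{-k-m},\qquad k\ge0.$$
Equivalently, whenever a 1 is allowed, choose it with probability $\phi^{-m}=1-\phi^{-1}$. The mean cycle length is $m+1/(\phi-1)=1/p$.

Each admissible prefix of length $n$ has probability between $\phi^{-n-m+1}$ and $\phi^{-n}$. Hence $\phi^n\le N_n\le\phi^{n+m-1}$, and a set of prefixes of probability $o(1)$ contains $o(N)$ entries.

Let $V_j$ be the bit channel after $j$ cycles, with $V_0=W$. At that time the last $m$ channels along the path all equal $V_j$. Write $\circ$ for the heir operation and $\bullet$ for the other operation, and set
$$F_i=V_j\quad(i\le0),\qquad F_i=F_{i-1}\circ F_{i-m}\quad(i\ge1).$$
After $i$ leading zeros of the next cycle, the channel is $F_i$. If that cycle has parameter $k=k_{j+1}$, then
$$V_{j+1}=F_k\bullet F_{k+1-m}.$$

### 3.2 Polarization

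Put $d_i=H(F_i)-H(V_j)$. Conservation of entropy gives
$$H(V_{j+1})-H(V_j)=d_k+d_{k+1-m}-d_{k+1}.$$
Its mean over $k$ is
$$\phi^{-m}(1+\phi^{1-m}-\phi)\sum_{i\ge1}\phi^{-i}d_i=0.$$
So $H(V_j)$ is a bounded martingale and converges almost surely.

If the limit lay in $(0,1)$, then by (1), $Z(V_j)$ would eventually stay in a compact subset of $(0,1)$. But arbitrarily long runs of cycles with $k=0$ occur infinitely often. By (2), each such cycle squares $Z$ in the mirror wiring, and replaces $1-Z^2$ by at most its square in the original wiring. Thus $Z(V_j)$ tends to 0 or 1 almost surely.

### 3.3 The exponents

Let $y_j=-\log Z(V_j)$, and work on the event $y_j\to\infty$.

In the original wiring, $Z(F_i)=Z(V_j)^{N_i}$, so
$$N_{k+1-m}\,y_j-1\le y_{j+1}\le N_{k+1-m}\,y_j. \tag{5}$$
In particular, a run of fewer than $m$ plus steps followed by a minus step gains nothing. By (5), $\log y_{j+1}-\log y_j=\log N_{k+1-m}+o(1)$. The strong law of large numbers gives
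$$j^{-1}\log y_j\to\mathbb E\log N_{k+1-m}.$$

In the mirror wiring, $Z(V_j)\le Z(F_i)\le N_iZ(V_j)$ and $N_i\le2^i$ for $i\ge0$, so
$$2y_j-2k_{j+1}\le y_{j+1}\le2y_j.$$
Eventually $y_{j+1}-y_j\ge1+2\mathbb Ek-2k_{j+1}$, and the strong law gives $\liminf y_j/j\ge1$. Since $k_j=o(j)$ almost surely, $y_{j+1}/y_j\to2$. Hence $j^{-1}\log y_j\to1$.

Let $E$ denote $E_m$ or $E_m^*$, according to the wiring. By level $n$, the number of completed cycles is $j\sim pn$. The current channel is either $V_{j+1}$ or some $F_i$ with $i\le k_{j+1}=o(j)$.

- On the event $Z(V_j)\to0$, the bounds above give $-\log Z=N^{E+o(1)}$ for the current channel.
- On the event $Z(V_j)\to1$, the current channel has $Z\to1$ in probability. Indeed $Z(F_i)\ge Z(V_j)^{N_i}$, and $i$ is bounded in probability because $\Pr(i\ge s)\le\phi^{-s}$.

Thus all but $o(N)$ entries have either $Z=2^{-N^{E+o(1)}}$ or $Z=1-o(1)$. The average entropy of the entries is $1-I(W)$, so the first kind has proportion $I(W)+o(1)$. The SC error probability is at most the sum of $Z$ over the information set. This proves achievability in parts 1 and 2.

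For the converse, let $w_A,w_B$ be the generator-row weights of two combined entries. The plus child has weight $w_A+w_B$ and the minus child has weight $w_B$. A cycle therefore multiplies the weight by $N_{k+1-m}$ in the original wiring and by 2 in the mirror wiring. By the same strong law, all but $o(N)$ rows have weight $w=N^{E+o(1)}$.

Every information set of positive rate contains such a row. Revealing all other inputs leaves a binary test with Bhattacharyya parameter $Z(W)^w$. By (1), every decoder errs with probability at least $Z(W)^{2w}/4$. This completes parts 1 and 2.

### 3.4 Optimality of the mirror wiring

Take any wiring and $0<\lambda\le1$. Let $M_n$ be the sum of $(-\log Z)^\lambda$ over the entries at level $n$.

Suppose an entry with $-\log Z=a$ is split using a partner with $-\log Z=b$. By (2), the sum increases by at most
$$(a+b)^\lambda+\min(a,b)^\lambda-a^\lambda\le(2b)^\lambda.$$
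This inequality is immediate for $a\le b$. For $a\ge b$ it holds because $(a+b)^\lambda-a^\lambda$ is nonincreasing in $a$. Hence
$$M_n\le M_{n-1}+2^\lambda M_{n-m}.$$
So $M_n=O(\psi(\lambda)^n)$, where $\psi>1$ solves $\psi^m=\psi^{m-1}+2^\lambda$. Implicit differentiation gives
$$\log\psi(\lambda)=\log\phi+p\lambda+O(\lambda^2).$$

Given $\epsilon>0$, choose $\lambda$ small. Markov's inequality shows that only $o(N)$ entries have $-\log Z\ge2^{(p+\epsilon)n}$. The SC block error probability is at least $P_e$ of each information bit channel. Since $2^{pn}=N^{E_m^*+o(1)}$, part 3 follows from (1).

### 3.5 Comparison

For $j\ge1$ we have $\Pr(k+1-m\ge j)=(\phi-1)\phi^{-j}$, and these numbers sum to 1. Therefore
$$\frac{E_m}{E_m^*}=\sum_{j\ge1}(\phi-1)\phi^{-j}\log\frac{N_j}{N_{j-1}}. \tag{6}$$

Let $m\ge2$. All ratios $N_j/N_{j-1}$ are at most 2 and $N_2/N_1<2$, so $E_m<E_m^*$. Next, $N_j\ge\phi^j$, strictly for $j=1$, and $\mathbb E(k+1-m)_+=1$. This gives $E_m>E_m^*\log\phi=p$. Finally, $\log\phi>\phi-1$ gives $E_m^*<p^+$.

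The equation $(\phi-1)\phi^{m-1}=1$ gives $\phi-1\sim(\ln m)/m$, and hence the asymptotics of $p$ and $E_m^*$. Since $N_j=j+1$ for $0\le j\le m$ and $\sum_{j>m}\phi^{-j}<1$,
$$\sum_{j\ge1}\phi^{-j}\ln\frac{N_j}{N_{j-1}}=\sum_{j\ge1}\frac{\phi^{-j}}j+O(1)\sim\ln m.$$
Now (6) gives $E_m\sim p\ln m$. ∎

## 4. Compression with side information in linear time

For Theorem 2, fix $0<\epsilon\le1/20$ with $(2+\eta)(1/2-9\epsilon)\ge1$, and put
$$T=\delta^{-2-\eta}\le N,\qquad t=\lceil NT^{\epsilon-1}\rceil,\qquad \Delta=NT^{-1/2+8\epsilon}.$$
Then $t\ge N^\epsilon$ and $\Delta\ge\sqrt N$. From now on, implied constants depend only on $\epsilon$ and the source or channel. We take $T$ sufficiently large, and all estimates are uniform in $N\ge T$.

**Proposition 3.** Fix a pair $(X,Y)$ on finite alphabets. For every $n\le N$, an i.i.d. block $X^n$ can be compressed to a fixed length of at most $nH(X\mid Y)+\Delta$ bits. It is recovered from these bits and $Y^n$ except with probability $2^{-t}$. Both algorithms use $O(n+\Delta)$ time and stored words.

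Write $X$ as a fixed number of bits, and treat these in turn, adding the earlier bits to the side information. By the chain rule, it suffices to treat binary $X$, with excess length $o(\Delta)$ and failure probability $4^{-t}$.

The plan is to polarize only until $\xi\le T^{-2}$, and to remove the remaining errors with sparse parity checks. A first kernel of size about $\log T$, evaluated by table lookup, brings most sources within a few squarings of that threshold. The remaining tree then has bounded average depth.

### 4.1 Kernels

Take $s$ independent copies $(X^s,Y^s)$ of a binary source $V$, and an invertible binary $s\times s$ matrix $G$. Put $U=GX^s$. The *children* of $V$ are $V_i=(U_i,(Y^s,U_{<i}))$ for $1\le i\le s$. Their entropies sum to $sH(V)$.

**Lemma 4.** There are absolute constants $c,c'>0$ such that, for every $V$ and $s\ge2$, some $G$ satisfies
$$\xi(V_i)\le c's\,2^{-c(i-sH(V))^2/s}\qquad(1\le i\le s).$$

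*Proof.* Write $H=H(V)$, $H_i=H(V_i)$ and $J=-\log P(X^s\mid Y^s)$. Choose $G$ uniformly at random. The images of two distinct vectors agree in their first $k$ coordinates with probability at most $2^{-k}$. By Jensen's inequality,
$$\mathbb E_G\sum_{i>k}H_i=\mathbb E\log\frac{\sum_{x:(Gx)_{\le k}=U_{\le k}}P(x\mid Y^s)}{P(X^s\mid Y^s)}\le\mathbb E\log(1+2^{J-k}). \tag{7}$$
Since $\sum_iH_i=\mathbb EJ$, adding $k-\mathbb EJ$ to both sides gives
$$\mathbb E_G\sum_{i\le k}(1-H_i)\le\mathbb E\log(1+2^{k-J}). \tag{8}$$

The variable $J$ is a sum of $s$ independent copies of a variable $J_1\ge0$ with mean $H$ and $\mathbb E2^{J_1}\le2$. So the second derivative of $\lambda\mapsto\mathbb E2^{\lambda(J_1-H)}$ is bounded by an absolute constant on $|\lambda|\le1/2$. Taylor's theorem gives an absolute $c_0\ge1$ with
$$\mathbb E2^{\lambda(J-sH)}\le2^{c_0\lambda^2s}\qquad(|\lambda|\le1/2).$$

Suppose $d=|k-sH|\ge1$. Apply $\ln(1+z)\le z^\lambda/\lambda$ with $\lambda=d/(2c_0s)$. This bounds (7) when $k>sH$, and (8) when $k<sH$, by $3c_0s\,2^{-d^2/(4c_0s)}$.

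Use $k=i-1$ if $i\ge sH+2$, and $k=i$ if $i\le sH-2$. We obtain
$$\mathbb E_G\min(H_i,1-H_i)\le b_i:=3c_0s\,2^{-(i-sH)^2/(16c_0s)}.$$
For the other $i$ this holds because $b_i\ge1$. Some $G$ therefore has $\sum_i\min(H_i,1-H_i)/b_i\le s$. Now apply (3). ∎

### 4.2 A small tree of bounded average depth

Put $\gamma=1/2-2\epsilon$. The kernels of Lemma 4 have $s^{-1}\sum_i\xi(V_i)^\epsilon=O(s^{\epsilon-1/2})$. We can thus fix a constant $\ell$ such that $\ell^{-\gamma}\le1/2$ and
$$\frac1s\sum_i\xi(V_i)^\epsilon\le\tfrac14s^{-\gamma}\qquad(s\ge\ell). \tag{9}$$
With $\mathcal Y$ the alphabet of $Y$, set
$$\theta=T^{-2},\qquad \xi_0=4^{-1/\epsilon},\qquad \ell_0=\left\lfloor\frac{\log T}{4\log(2|\mathcal Y|)}\right\rfloor.$$

We grow a tree of sources rooted at $(X,Y)$. For a node $v$, let $B_v$ be the product of the kernel sizes at its proper ancestors, and let $H_v,Z_v,\xi_v$ be its parameters. Split the root by Lemma 4 with size $\ell_0$. At every other node, use the first applicable rule:

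1. If $\xi_v\le\theta$ or $B_v\ge T$, make $v$ a leaf.
2. If $\xi_v\le\xi_0$, split it by the $2\times2$ transform $(\boxminus,\boxplus)$.
3. Otherwise split it by Lemma 4 with size $\ell$.

**Lemma 5.** The tree has at most $T^{1/2+5\epsilon}$ nodes, and $\sum_v1/B_v=O(1)$.

*Proof.* At a non-root internal node with kernel size $s$, the children satisfy
$$\frac1s\sum_i\xi_i^\epsilon\le s^{-\gamma}\xi_v^\epsilon. \tag{10}$$
Under rule 3 this follows from (9), since $\xi_v^\epsilon>1/4$. Under rule 2 it follows from (4), since $(2^\epsilon+1/4)/2\le2^{-1/2}$.

By (9) and (10), the sum of $B_v^{\gamma-1}\xi_v^\epsilon$ over any generation below the root is at most 1. Each internal node contributes at least $T^{\gamma-1}\theta^\epsilon=T^{-1/2-4\epsilon}$. At most $\log T$ of these generations contain internal nodes. The number of nodes is therefore at most
$$1+\ell_0+\ell T^{1/2+4\epsilon}\log T\le T^{1/2+5\epsilon}.$$

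For the second claim, define
$$u(\xi)=\log\frac2\xi,\qquad L(\xi)=\max\left\{0,\log\frac{8\log T}{u(\xi)}\right\},\qquad L(0)=0.$$
The function $L$ is nondecreasing. At a non-root internal node, $u=u(\xi_v)\le4\log T$.

Under rule 2 we have $u\ge41$. By (4), the average of $L$ over the children is smaller than $L(\xi_v)$ by at least
$$\frac12\log\frac{(u-1)(2u-1)}{u^2}\ge\frac14,$$
and by (10) the average of $\xi^\epsilon$ does not increase. Under rule 3, $L$ increases by at most $\log u(\xi_0)$, while the average of $\xi^\epsilon$ decreases by at least $1/8$.

Consequently the nonnegative function
$$\Psi(\xi)=L(\xi)+8\bigl(1+\log u(\xi_0)\bigr)\xi^\epsilon$$
decreases on average by at least $1/4$ at every non-root internal node. Multiplying by $1/B_v$ and telescoping gives
$$\frac14\sum_{v\text{ internal, not root}}\frac1{B_v}\le\frac1{\ell_0}\sum_{i=1}^{\ell_0}\Psi(\xi_i), \tag{11}$$
where the $\xi_i$ now belong to the children of the root.

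Put $d_i=|i-\ell_0H(X\mid Y)|$. If $d_i\ge\ell_0^{2/3}$, Lemma 4 gives $u(\xi_i)\ge cd_i^2/(2\ell_0)$. Since $\log T=O(\ell_0)$,
$$L(\xi_i)\le O(1)+2\log(\ell_0/d_i).$$
These terms sum to $O(\ell_0)$, because $\sum_{d=1}^{\ell_0}\log(\ell_0/d)=O(\ell_0)$. The other $O(\ell_0^{2/3})$ indices contribute $O(\log\ell_0)$ each. So the right side of (11) is $O(1)$. The root contributes 1 to $\sum_v1/B_v$, and the leaves together contribute 1. ∎

### 4.3 Sparse parity checks

Put $r=\lceil2tT^\epsilon\rceil=O(NT^{2\epsilon-1})$ and $D=\lceil4+8/\epsilon\rceil$. The next lemma is the argument of [15], applied to very unbalanced graphs.

**Lemma 6.** For every $M\le N$ there are $Dr$ parity checks on $M$ bits whose values allow any $t$ errors to be corrected. Computing the checks and correcting each take time $O(M+r)$.

*Proof.* Pad with zeros to a length $M'\le M+r$ divisible by $r$. Note that $M'/r\le T$. Take $D$ independent uniform partitions of the positions into $r$ equal cells. The checks are the parities of the cells.

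Fix a set $S$ of size $s\le2t$, and expose the cells of its elements one at a time. Each of the $Ds$ placements hits a cell already met by $S$ with conditional probability at most $s/r\le T^{-\epsilon}$. The probability that some set of size $s$ has at least $Ds/4$ such collisions is at most
$$\binom{M'}s2^{Ds}(s/r)^{Ds/4}\le\left(3T\,2^D(s/r)^{D/4-1}\right)^s\le(3\cdot2^D/T)^s.$$
These bounds sum to less than 1. Fix partitions for which every nonempty $S$ with $|S|\le2t$ meets more than $3D|S|/4$ cells. Then more than $D|S|/2$ cells meet $S$ exactly once.

To decode, repeatedly flip a position lying in more than $D/2$ violated checks. Such a position exists whenever the error set is nonempty and has size at most $2t$. Each flip reduces the number of violated checks, which is initially at most $Dt$. The error set can never reach size $2t$, since it would then violate more than $Dt$ checks. So decoding ends with no errors.

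On any input there are at most $Dr$ flips. Maintain each position's number of violated checks and a list of eligible positions. Each flip costs $O(DM'/r)$, so the total time is $O(M')$. ∎

### 4.4 Proof of Proposition 3

**Compressor.** Node $v$ holds $M_v=\lfloor n/B_v\rfloor$ bits, starting with $X^n$ at the root. An internal node with kernel size $s$ applies its kernel to consecutive groups of $s$ bits. It passes the $i$th output of each group to child $i$, and writes out the fewer than $s$ leftover bits.

Call a leaf *good* if $Z_v\le\theta$. A good leaf writes out the checks of Lemma 6. Every other leaf writes out all its bits.

**Length.** A leaf with $1-Z_v^2\le\theta$ has $H_v\ge1-\theta$, so it writes at most $n(H_v+\theta)/B_v$ bits. Any remaining leaf that is not good has $B_v\ge T$, so it writes at most $N/T\le r$ bits. All other nodes also write $O(r)$ bits. Since $\sum_{\text{leaves}}H_v/B_v=H(X\mid Y)$, the total is at most
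$$nH(X\mid Y)+n\theta+O(rT^{1/2+5\epsilon})=nH(X\mid Y)+O(\Delta T^{-\epsilon}).$$

**Decompressor.** Traverse the tree depth first. On entering a non-root node, we have an approximate posterior $\tilde q$ for each of its bits. Posteriors are rounded to the grid $\{1/Q,\dots,1-1/Q\}$, where $Q=\lceil T^6\rceil$.

At an internal node, treat the children in order. For child $i$, compute in each group the posterior of $U_i$ by Bayes' rule, using the incoming posteriors and the recovered values $U_{<i}$. Round it, and recover the child's bits recursively. After the last child, invert the kernel and append the leftover bits.

At a good leaf, take hard decisions and correct them by Lemma 6. At any other leaf, read the bits from the compressed string.

At the root, read the rounded exact posteriors from a table indexed by $(y^{\ell_0},u_{<i})$. It has at most $(2|\mathcal Y|)^{\ell_0}\le T^{1/4}$ entries. The root kernel and its inverse are also tabulated.

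**Time.** The root costs $O(n)$, with the table indices maintained incrementally. All other kernels have constant size, so each posterior update is a constant number of operations on $O(\log T)$-bit integers. Each node thus costs $O(M_v+r)$. By Lemma 5, the total is $O(n+\Delta)$. The same bound holds for the stored description.

**Rounding.** Consider the run in which all previously recovered bits are replaced by their true values. The real decompressor agrees with this run until its first failure at a leaf. In this run, the $j$th bit and posterior at $v$ are a fixed function of the $j$th block of $B_v$ source pairs. They are therefore i.i.d. over $j$.

Let $e_v=\mathbb E|\tilde q-q|$, where $q$ is the exact posterior. Replacing $q$ by $\tilde q$, while keeping the law of the side information, changes the law of the source by $e_v$ in total variation. It changes the law of $s$ independent copies by at most $se_v$.

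For two joint laws $P,\tilde P$ of a bit and an observation $S$, the triangle inequality gives
$$\mathbb E_P\bigl|P(1\mid S)-\tilde P(1\mid S)\bigr|\le2\,\mathrm{TV}(P,\tilde P).$$
The conditional probabilities needed here are defined because $0<\tilde q<1$. Hence each child has error at most $2se_v+1/Q$.

The children of the root have error at most $1/Q$, so induction gives $e_v\le B_v^3/Q$. Since $B_v\le\ell T$, we get $e_v\le\theta$.

**Failure probability.** At a good leaf, the hard decisions err independently, each with probability at most $Z_v/2+2e_v\le3\theta$. The probability of more than $t$ errors is at most
$$\binom Nt(3\theta)^t\le(9N\theta/t)^t\le(9/T)^t.$$
There are at most $T$ leaves, so the total failure probability is at most $4^{-t}$. ∎

## 5. Proof of Theorem 2

Let $X$ have a capacity-achieving distribution $P$, and let $Y$ be the channel output. Put $h=H(X)$ and $\kappa=H(X\mid Y)/h<1$, so that $C=h(1-\kappa)$.

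For $n\le N$, choose letter counts $n_a$ summing to $n$, with $|n_a-nP(a)|<1$. Let $\mathcal T_n$ be the set of words with these counts. The standard estimates for types give
$$\log|\mathcal T_n|\ge nh-O(\log N),\qquad P^n(\mathcal T_n)\ge N^{-O(1)}. \tag{12}$$

**Lemma 7.** If $k\le\log|\mathcal T_n|-1$, there is an injection
$$\{0,1\}^k\to\mathcal T_n\times\{0,1\}^{O(\log N)}$$
that can be computed and inverted in time $O(n+\log N)$.

*Proof.* Keep integers $0\le z<w$, initially $(z,w)=(0,1)$. Suppose $\nu$ letters remain to be written, of which $\nu_a$ must equal $a$.

While $w<2N^2$, replace $(z,w)$ by $(2z+\text{next message bit},\,2w)$, using zeros once the message is exhausted. Then partition $\{0,\dots,w-1\}$ into intervals of sizes $w_a$ with $|w_a-w\nu_a/\nu|<1$, by rounding cumulative sums. Write the letter $a$ whose interval contains $z$. Replace $z$ by its offset in that interval, and $w$ by $w_a$. After $n$ letters, output the final $z$ as the second component.

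The written word lies in $\mathcal T_n$ and determines all values of $w$. Given the final $z$, every step can therefore be reversed.

It remains to check that the whole message is read. For each written letter, $w_a/w$ equals $\nu_a/\nu$ times a factor within $1/(2N)$ of 1. The ratios $\nu_a/\nu$ have product $1/|\mathcal T_n|$. If $b$ bits are read, the final $w$ is thus within a factor 2 of $2^b/|\mathcal T_n|$. Since $1\le w<4N^2$,
$$\log|\mathcal T_n|-1\le b\le\log|\mathcal T_n|+O(\log N).$$
This proves injectivity and the time bound. ∎

We use one external coding theorem, due to Spielman [16]: there are binary codes with $k$ message bits and length $O(k)$ that can be encoded, and corrected from a fixed positive fraction of errors, in time $O(k)$.

Since $C>0$, two input letters have different output laws. Send each code bit by repeating one of these letters a sufficiently large constant number of times. By Hoeffding's inequality, this gives a *terminal code* that carries $k$ bits in $O(k)$ channel uses and time, with error probability $2^{-\Omega(k)}$.

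**Lengths.** Define
$$k_0=\lceil CN-\Delta T^\epsilon\rceil,\qquad n_j=\left\lceil\frac{k_j+\Delta}h\right\rceil,\qquad k_{j+1}=\lceil\kappa k_j+3\Delta\rceil.$$
Then $k_j\le\kappa^jk_0+O(\Delta)$. So $k_J=\Theta(\Delta)$ for some $J=O(\log T)$, and
$$\sum_{j<J}n_j+O(k_J)\le\frac{k_0}{h(1-\kappa)}+O(\Delta\log T)\le N. \tag{13}$$

**Encoding.** Start with the $k_0$-bit message. For $j=0,\dots,J-1$:

1. Map the current $k_j$ bits to a word in $\mathcal T_{n_j}$ by Lemma 7, which applies by (12).
2. Apply a stored coordinate permutation $\tau_j$, and transmit the resulting word.
3. Compress the transmitted word by Proposition 3, and append the second component from Lemma 7. Pad to $k_{j+1}$ bits to form the next message.

The last step is possible because
$$n_j\kappa h+\Delta+O(\log N)\le\kappa k_j+3\Delta.$$
Send the final $k_J$ bits with the terminal code. By (13), the transmission can be padded to length exactly $N$. Its rate is at least $C-T^{-1/2+9\epsilon}\ge C-\delta$.

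**Decoding.** Decode the terminal code and work backwards. Message $j+1$ and the channel output of block $j$ yield the transmitted block, by Proposition 3. Undoing $\tau_j$ and the map of Lemma 7 yields message $j$. The time and stored description for both algorithms total
$$O\Bigl(N+\sum_{j<J}(n_j+\Delta)\Bigr)=O(N).$$

**Error probability.** Choose the $\tau_j$ independently and uniformly. Since $\tau_j$ is independent of message $j$, transmitted block $j$ is uniform on $\mathcal T_{n_j}$. By (12), its law is pointwise at most $N^{O(1)}P^{n_j}$. Given the correct compressed string, its decompression therefore fails with probability at most $N^{O(1)}2^{-t}$.

Averaged over messages and permutations, the error probability is at most
$$JN^{O(1)}2^{-t}+2^{-\Omega(\Delta)}\le2^{-N/T}.$$
Here we used $t\ge\max(N^\epsilon,\,T^\epsilon N/T)$ and $\Delta\ge\sqrt T\cdot N/T$. Some fixed choice of permutations attains this bound. Since $N/T=\delta^{2+\eta}N$, the theorem follows. ∎

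**Remark.** The lookup table is needed only to remove a $\log\log$ factor. If the root is treated like every other node, the right side of (11) becomes $O(\log\log T)$. The same proof then gives the rate and error of Theorem 2 in time $O(N\log\log(1/\delta))$ with constant-size kernels, which already improves on [6] and [8].
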